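# Black hole information loss without a thunderbolt

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a black hole can evaporate completely, and lose information, while the quantum field stays regular at every event. A spherically symmetric evaporation spacetime can always be altered in an arbitrarily small neighborhood of its endpoint so that every Hadamard state of the four-dimensional massless scalar field evolves deterministically to a Hadamard state. An initial vacuum then evolves to a mixed state. A different alteration of the same neighborhood leaves no Hadamard state at all. The metric is treated as a given background.

**Keywords:** Quantum field theory in curved spacetime. Black hole evaporation. Hadamard states. Cauchy horizons. Information loss.

## I. Introduction

A black hole that evaporates completely appears to turn pure quantum states into mixed ones [1, 2]. Bergamaschi [3] has recently argued that this is a consistent prediction of semiclassical gravity. In that account, the field starts in a pure *Hadamard state*, which is a state with the short-distance structure needed to define the energy-momentum tensor. The state is entangled across the event horizon, and a spacelike section after evaporation misses the interior, so the final state is mixed. Alternatives are rejected in [3] when they make established physics fail at low curvature.

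This argument, like its algebraic versions [4, 5], assumes that an acceptable final state exists. However, the endpoint of evaporation is a naked singularity, and the theorem that propagates the Hadamard property stops at its future light cone, the *Cauchy horizon*. A singularity of the state on that cone, a *thunderbolt*, would travel to regions of arbitrarily low curvature. Information loss would then have the very defect attributed to its alternatives.

Much of the literature expects this to happen. The energy flux diverges in two-dimensional evaporation models [6] and in the related "trousers" spacetime [7, 8], and there is numerical evidence for thunderbolts in models with backreaction [9]. A conjecture of Sorkin ties singular field propagation to causal discontinuity [10]. Juárez-Aubry [11] conjectures that pure Hadamard states generically have no Hadamard extension to a Cauchy horizon, and infers that semiclassical gravity suggests a final singularity instead of information loss.

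In the other direction, Krasnikov [12] obtained a bounded energy-momentum tensor on the two-dimensional trousers by using nonsmooth modes. The closest work to ours is that of Janssen [13], who constructed field algebras on evaporation spacetimes and left the existence of physically reasonable states open. To our knowledge, no Hadamard state on a four-dimensional spacetime of complete evaporation has been constructed.

We obtain two results.

1. If the endpoint is a *smooth pinch*, the field after evaporation is determined by the field before it, and **every** initial Hadamard state is Hadamard on the whole spacetime (Theorem 1). This evolution loses information and takes an initial vacuum to a mixed state (Theorem 2). All angular momentum modes are included, and no approximation is made.
2. If the endpoint is *transparent*, **no** state of any causal quantization is Hadamard (Theorem 3).

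Either endpoint can be attached to a given evaporation history by an arbitrarily localized change of the metric. The conclusion of [3] thus becomes a theorem under a hypothesis on the endpoint alone, and some such hypothesis is necessary.

Sec. II defines the spacetimes and solves the classical wave equation through a smooth pinch. Sec. III constructs the quantum field and proves the Hadamard property. Sec. IV treats information loss and transparent endpoints, and sec. V discusses the scope of the results. We set $c=\hbar=1$.

## II. Classical aspects of the endpoint

The aim of this section is to trace waves backwards through the endpoint while controlling their energy and the sign of their frequency. We first fix the geometry.

### A. Evaporation spacetimes

Fix $x_0>0$ and consider the planar domain

$$\big(\{t<0,\ x\ge -x_0\}\cup\{t\ge0,\ x\ge0\}\big)\setminus\{p\},\qquad p=(0,0).$$

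Attach a two-sphere to each point, except on the lines $x=-x_0$ and $\{x=0,\ t>0\}$, which are centers of polar coordinates. An *evaporation spacetime* is the resulting manifold $M$ with any smooth Lorentzian metric of the form

$$g=N^2(-dt^2+dx^2)+r^2d\Omega^2, \tag{1}$$

where $N$ and $r$ depend on $(t,x)$. This is Hawking's conformal diagram. The segment $\{t=0,\ x<0\}$ is the spacelike singularity, $p$ is the endpoint, and the second center is the one left after evaporation.

We write $u=t-x$ and $v=t+x$. The relevant regions are:

- the black hole, $B=\{x\le t<0\}$;
- the region before the Cauchy horizon, $M_-=\{t<0\}\cup\{x>t\}$;
- the domain of dependence of a section after evaporation, $M_+=\{x>-t\}$;
- their overlap, $O=M_-\cap M_+=\{x>|t|\}$.

The Cauchy horizon is $\{x=t>0\}$. Since causal curves obey $|dx|\le dt$, the regions $M_-$, $M_+$ and $O$ are causally convex and globally hyperbolic. Their Cauchy surfaces include the sections of constant $t<0$, $t>0$ and $t=0$, respectively. Also $M=M_-\cup M_+$. The sets $B$ and $M_+$ are disjoint and each contains its own future, so no causal curve joins them.

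### B. Definition of the two endpoints

The endpoint is a **smooth pinch** if, for some $a\in(0,x_0)$,

$$N=1,\qquad r^2=x^2+b(t) \tag{2}$$

at all points outside $B$ with $|t|,|x|<a$. Here $b$ is any smooth nonincreasing function that is positive for $t<0$ and zero for $t\ge0$. An example is $b=e^{1/t}$ for $t<0$.

Eq. (2) describes an Ellis throat [14] whose radius $\sqrt b$ shrinks to zero. The scalar curvature on the throat behaves as $-2/b$, so $p$ is a naked curvature singularity. The picture of an interior that pinches off is an old one (see [8]), and smoothly switched walls and point sources in flat spacetime were studied in [15].

The endpoint is **transparent** if $\partial_u\partial_v r=0$ on a neighborhood in $M$ of $\{u\le0,\ |t|,|x|\le a\}$, for some $a\in(0,x_0)$. An example is $N=1$, $r=v^2-u$, defined where $u<v^2$. Here too $r\to0$ at $p$.

**Proposition 1.** *Any evaporation spacetime can be given either endpoint by changing its metric only where $|t|,|x|<2a$, with $a$ arbitrarily small.*

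*Proof.* Let $g_0$ be the model metric. Choose a smooth spherically symmetric function $\chi:M\to[0,1]$ that equals one near the closure of the set where the model is required. Take its support inside both the domain of $g_0$ and $\{|t|,|x|<2a\}$. Then $\chi g_0+(1-\chi)g$ is smooth and has the form (1). ∎

We can take $\chi=0$ for $x\le2t<0$, which leaves the spacelike singularity intact. All radiation at retarded times $u<-4a$ is unchanged. If $r\to0$ at $p$, the change can be confined to spheres smaller than the Planck length.

### C. Waves on a closing throat

Until sec. IV B the endpoint is a smooth pinch, and the field equation is $\Box\varphi=0$. After a constant rescaling we take $a=10$. In this subsection and the next, we use eq. (2) for all real $t$ and $x$, with $b$ constant for $t\le-11$.

By monotonicity, $b(t)$ is the supremum of $b$ on $[t,\infty)$. The Landau–Kolmogorov inequality on that half-line, $\|b^{(j)}\|_\infty\le C\|b\|_\infty^{1-j/n}\|b^{(n)}\|_\infty^{j/n}$, therefore gives

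$$|b^{(j)}|\le C_{j,\delta}\,b^{1-\delta}\qquad\text{for all } j\ge1,\ \delta>0. \tag{3}$$

We first keep the throat slightly open. Let $\beta$ be smooth and nondecreasing, with $\beta=1/2$ near zero and $\beta(s)=s$ for $s\ge1$. For small $\epsilon>0$, put $b_\epsilon=\epsilon\beta(b/\epsilon)$. Then $b_\epsilon=b$ where $b\ge\epsilon$, and $\epsilon/2\le b_\epsilon\le\epsilon$ elsewhere. By the chain rule, $b_\epsilon$ satisfies eq. (3) uniformly in $\epsilon$.

In the estimates below, $b$ and $r$ denote the regularized functions. The symbol $\lesssim$ hides constants that are independent of $\epsilon$ and of the angular mode.

For $\varphi=r^{-1}\psi(t,x)Y_{\ell m}$, the wave equation becomes $P\psi=0$, where

$$P=\partial_t^2-\partial_x^2+V,\qquad V=U+W,$$

$$U=\frac{L}{r^2}+\frac{b}{r^4},\qquad W=-\frac{b''}{2r^2}+\frac{b'^2}{4r^4},\qquad L=\ell(\ell+1).$$

Eq. (3) gives $|W|\lesssim b^{1/2}/r^2$. Set $\Lambda=1+L$ and $|\partial\psi|^2=|\psi_t|^2+|\psi_x|^2+|\psi|^2/r^2$. The energy, and a measure of the energy near the throat, are

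$$E=\frac12\int\big(|\psi_t|^2+|\psi_x|^2+U|\psi|^2\big)dx,\qquad D=\int\frac{b}{r^3}|\partial\psi|^2dx.$$

Hardy's inequality $\int|y|^2\le4\int x^2|y_x|^2$, applied to $y=\psi/r$, gives

$$\int\frac{|\psi|^2}{r^2}\le4\int\Big(|\psi_x|^2+\frac{b}{r^4}|\psi|^2\Big),\qquad\text{so}\qquad\int|\partial\psi|^2\lesssim E. \tag{4}$$

With $w=1+b/r^3$, we also define the spacetime norms

$$\|\psi\|^2=\iint e^{2t}|\psi|^2\,dt\,dx,\qquad\|\psi\|_X=\big\|w^{1/2}|\partial\psi|\big\|,\qquad\|F\|_Y=\|w^{-1/2}F\|.$$

Fourier transformation of $e^t\psi$ shows that $\|\psi\|\le\|\psi_t\|\le\|\psi\|_X$.

Waves orbiting the throat are blueshifted as it closes. The first lemma shows that they leak away before gaining much energy. Its proof uses Morawetz's multiplier method [16].

**Lemma 1.** *There is a constant $\kappa>0$, independent of $\epsilon$ and $\ell$, with the following properties. Finite-energy solutions of $P\psi=0$ satisfy*

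$$E(t)\lesssim\Lambda^\kappa E(s)\qquad\text{for all } s,t. \tag{5}$$

*Every $\psi$ with $e^t\psi\in H^2(\mathbb R^2)$ satisfies*

$$\|\psi\|_X\lesssim\Lambda^\kappa\|P\psi\|_Y. \tag{6}$$

*Proof.* By density we may take $\psi$ real, smooth and compactly supported in $x$, and also in $t$ for eq. (6). Put $h=x/r$, so that $h_x=b/r^3$. For a small $\theta>0$, define

$$Z\psi=h\psi_x+(\tfrac12-\theta)h_x\psi,\qquad I=\int\psi_t\,Z\psi\,dx.$$

Then $|Z\psi|\lesssim|\partial\psi|$ and $|I|\lesssim E$. Integration by parts gives

$$E'=\int(P\psi-W\psi)\psi_t+\frac12\int U_t\psi^2,$$

$$I'=-H_\theta+\int(P\psi-W\psi)Z\psi+\int\psi_t\big(h_t\psi_x+(\tfrac12-\theta)h_{xt}\psi\big),$$

where

$$H_\theta=H_0+\theta\int\Big[h_x(\psi_t^2-\psi_x^2-U\psi^2)+\tfrac12h_{xxx}\psi^2\Big],$$

$$H_0=\int\Big[h_x\psi_x^2-\big(\tfrac14h_{xxx}+\tfrac12hU_x\big)\psi^2\Big].$$

Using $h_{xxx}=b(12x^2-3b)/r^7$ and integrating by parts once more,

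$$H_0=\int\left[\frac{b}{r^3}\Big(\psi_x-\frac{x\psi}{2r^2}\Big)^2+\Big(\frac{b(b+3x^2)}{4r^7}+\frac{Lx^2}{r^5}\Big)\psi^2\right].$$

Thus $H_0\gtrsim\int(b/r^3)(\psi_x^2+\psi^2/r^2)$. Since $h_xU+|h_{xxx}|\lesssim\Lambda b/r^5$, the choice $\theta=c/\Lambda$ with a small constant $c$ gives $H_\theta\ge\theta D$.

The terms containing $W$ are $O(E)$ by eq. (4). Let $e_1$ and $e_2$ be the absolute values of the last terms in $E'$ and $I'$. Direct differentiation gives

$$|U_t|\le\frac{\Lambda|b'|}{r^4}\le\frac{|b'|}{b}U,\qquad|h_t|+r|h_{xt}|\lesssim\frac{|b'|}{r^2}.$$

It follows that $e_1+e_2\lesssim(|b'|/b)E$.

There is a second bound, which is better when $b$ is small. By eq. (3),

$$\frac{|b'|}{r^4}\lesssim b^{1/6}\Big(\frac b{r^5}\Big)^{2/3}\Big(\frac1{r^2}\Big)^{1/3},\qquad\frac{b'^2}{r^4}\lesssim b^{1/4}\frac b{r^3}.$$

Hölder's inequality then yields $e_1\lesssim\Lambda b^{1/6}D^{2/3}E^{1/3}$ and $e_2\lesssim b^{1/8}D^{1/2}E^{1/2}$. By Young's inequality and the first bound, for any $\eta>0$,

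$$e_1+e_2\le\eta\theta D+C_\eta\min\{\Lambda^5b^{1/4},\,|b'|/b\}\,E.$$

Fix $\gamma>0$ so small that $E_\pm=E\pm\gamma I$ lie between $E/2$ and $2E$, and then fix $\eta$ much smaller than $\gamma$. We obtain

$$\pm E_\pm'+\tfrac12\gamma\theta D\le m(t)E_\pm+C\int|P\psi|\,|\partial\psi|, \tag{7}$$

where $m=C(1+\min\{\Lambda^5b^{1/4},|b'|/b\})$ on $[-11,0]$ and $m=0$ elsewhere.

Use the first entry of the minimum where $b\le\Lambda^{-20}$ and the second where $b>\Lambda^{-20}$. Since $b$ is monotone, this gives $\int m\,dt\lesssim1+\log\Lambda$. Grönwall's inequality now proves eq. (5), with one sign of eq. (7) for each direction of time.

Finally, multiply eq. (7), taken with the lower sign, by $\exp(2t+\int_{-\infty}^tm)$ and integrate over $t$. The result is

$$\int e^{2t}(E+\theta D)\,dt\lesssim e^{\int m}\,\|P\psi\|_Y\|\psi\|_X,$$

which implies eq. (6). ∎

We now let the throat close. Let $f$ be smooth and supported in

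$$K=\{2\le t\le3,\ 1\le x\le4\},$$

and put $F=xf$. Let $\psi^\epsilon$ solve $P\psi^\epsilon=F$ mode by mode and vanish for $t>3$. It is supported in $|x|\le7-t$. Since $P$ is static at early times, each mode satisfies $e^t\psi^\epsilon\in H^2$. For functions of the angles, squared norms are summed over modes.

Let $\varphi^\flat$ be the solution of $-\Box\varphi^\flat=f$ in Minkowski spacetime that vanishes for $t>3$.

**Lemma 2.** *As $\epsilon\to0$, $\psi^\epsilon$ has a limit $\psi^0$. For some fixed $n_0$,*

$$\sup_t\|\psi^\epsilon-\psi^0\|_{L^2(\mathbb R\times S^2)}\lesssim\epsilon^{1/8}\|f\|_{C^{n_0}}. \tag{8}$$

*The limit solves the unregularized equation wherever $t<0$ or $x\ne0$, and has bounded energy for $t<0$. For $t\ge0$, it equals $x\varphi^\flat$ on $x>0$ and vanishes on $x<0$.*

*Proof.* For a single mode, let $\sigma_t(y,z)=\int(y_tz-yz_t)\,dx$. Let $|y|_t$ be the supremum of $|\sigma_t(y,z)|$ over smooth compactly supported Cauchy data $z$ of unit energy. This norm controls $\|y(t)\|_{L^2}$. If $Pz=0$, then $d\sigma_t/dt=\int zPy$. Hence eqs. (4) and (5) give, for $t<s$,

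$$|y|_t\lesssim\Lambda^\kappa\Big(|y|_s+\int_t^s\|rPy\|_{L^2(dx)}\,dt'\Big). \tag{9}$$

Let $\psi^\flat$ be a mode of $x\varphi^\flat$. By Kirchhoff's formula and rotation invariance, on $-1\le t\le3$ we have $|\psi^\flat|/x+|\psi^\flat_x|\le A$, where $A\lesssim\Lambda^{-j}\|f\|_{C^{2j+1}}$ for every $j$.

Let $\zeta(x)$ be a fixed smooth step, rescaled to rise from zero to one on $[\epsilon^{1/4},2\epsilon^{1/4}]$. Let $t_\epsilon\in(-1,0)$ be a time at which the original $b$ equals $\epsilon$. Take $t\ge t_\epsilon$, and let $P$ have any regularization parameter $\epsilon'\le\epsilon$. Then

$$P(\zeta\psi^\flat)-F=-2\zeta_x\psi^\flat_x-\zeta_{xx}\psi^\flat+(V-L/x^2)\zeta\psi^\flat.$$

On the support of $\zeta$ we have $r\lesssim x$ and $|V-L/x^2|\lesssim\Lambda\epsilon^{1/2}/x^2$. After multiplication by $r$, the first two terms are $O(A)$ on an interval of length $\epsilon^{1/4}$, and the third is $O(\Lambda A\epsilon^{1/2})$ on a bounded interval. Eq. (9) with $s=3$ gives

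$$|\psi^{\epsilon'}-\zeta\psi^\flat|_t\lesssim\Lambda^{\kappa+1}A\,\epsilon^{1/8}\qquad(t\ge t_\epsilon).$$

The same bound follows for $\psi^{\epsilon'}-\psi^\epsilon$. For $t\le t_\epsilon$ the two regularized operators coincide, so eq. (9) extends this bound to all earlier times at the cost of a factor $\Lambda^\kappa$. Summing over modes proves eq. (8) and identifies the limit for $t\ge0$.

The coefficients converge locally uniformly where $t<0$ or $x\neq0$, so the limit solves the equation there as a distribution. By eq. (5), the total energy of $\psi^\epsilon$ is bounded uniformly in $t$ and $\epsilon$. This bound passes to the limit by weak lower semicontinuity. ∎

### D. Frequencies

By the *frequency* $\tau$ of a function $\psi$ we mean the variable in the expansion of $e^t\psi$ in the waves $e^{i\tau t}$. A family depending on $\lambda\to\infty$ is *negligible* if its norm $\|\cdot\|$ is $O(\lambda^{-n})$ for every $n$. It is *negligible on* a set of frequencies if its projection onto that set is negligible.

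**Lemma 3.** *(i) The limit $\psi^0$ is smooth for $t<0$, and depends continuously on $f$ in the $C^\infty$ topologies.*

*(ii) Let $\nu=1/(20\kappa+20)$. Suppose that $f_\lambda$ is supported in $K$, obeys $\|f_\lambda\|_{C^n}=O(\lambda^n)$ for all $n$, and is negligible on $\tau<\lambda/2$. Then the corresponding $\psi^0_\lambda$ is negligible on $\tau<\lambda^\nu/2$.*

*Proof.* For (i) we will show that, for fixed $f$, the limit $\psi^0$ is negligible on $|\tau|>\lambda$. It suffices to prove this statement and (ii) for $\psi=\psi^\epsilon$ with $\epsilon=\lambda^{-d}$, for each fixed $d$. Indeed, by eq. (8) the error is $O(\lambda^{n_0-d/8})$, and $d$ is arbitrary. Constants below may depend on $d$.

By eq. (6) and the angular regularity of the source, the modes with $\Lambda>\lambda^{5\nu}$ have a negligible sum in (i). So do those with $\Lambda>\lambda^4$ in (ii). Polynomially many modes remain, so we may treat one mode at a time, with uniform bounds.

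*Step 1: commutation.* A *cutoff* is a smooth function $q$ whose derivative has compact support. For $\mu\ge\lambda^\nu$, put $q_\mu=e^{-t}q(-i\partial_t/\mu)e^t$. This operator commutes with $\partial_t$, $\partial_x$ and functions of $x$. Taylor expansion of $V$ in time, inside the convolution kernel of $q_\mu$, gives

$$Pq_\mu\psi=q_\mu F-\sum_{j=1}^{n-1}\frac{(-i)^j}{j!\,\mu^j}(\partial_t^jV)\,q^{(j)}_\mu\psi+R_n\psi. \tag{10}$$

At each $x$, the operator $R_n$ has norm $O(\mu^{-n}\sup_t|\partial_t^nV|)$, because $q^{(n)}$ has an integrable Fourier transform.

By eq. (3), for $j\ge1$ and any $\delta>0$, we have $|\partial_t^jV|\lesssim\Lambda\epsilon^{-\delta}(b/r^4+b/r^2)$. Choosing $\delta=\nu/(2d)$ gives

$$|\partial_t^jV|\lesssim\Lambda\lambda^{\nu/2}\min\{w/r,\ 1/r^2\}. \tag{11}$$

Since $r^2\gtrsim\epsilon(1+x^2)$, both $\|R_n\psi\|$ and $\|rR_n\psi\|$ are $O(\lambda^C\mu^{-n})$, with $C$ independent of $n$.

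The norm $\|\psi\|_X$ is equivalent to $\|\psi_t\|+\|\psi_x\|$ up to a power of $\epsilon$. Hence every cutoff obeys the initial bound $\|q_\mu\psi\|_X=O(\lambda^C)$.

*Step 2: low angular momentum, $\Lambda\le\lambda^{5\nu}$.* Take $\mu=\lambda$. Let $\Gamma=\{|s|>1/2\}$ in (i) and $\Gamma=\{s<1/2\}$ in (ii). If $q$ is supported in $\Gamma$, then $q_\lambda F$ is negligible. Since $\Lambda^{\kappa+1}\lambda^{\nu/2}\le\lambda^{1/2}$, eqs. (6), (10) and (11) give

$$\|q_\lambda\psi\|_X\lesssim\lambda^{-1/2}\sum_{j=1}^{n-1}\|q^{(j)}_\lambda\psi\|_X+O(\lambda^{C-n}).$$

Each $q^{(j)}$ is again a cutoff supported in $\Gamma$. A power bound valid for all such cutoffs therefore improves by a factor $\lambda^{-1/2}$ when $n$ is taken large. By induction, every such $q_\lambda\psi$ is negligible. This proves both claims for these modes.

*Step 3: high angular momentum, $\lambda^{5\nu}<\Lambda\le\lambda^4$.* Only (ii) remains. Take $\mu=\lambda^\nu$, so that $\Lambda>\mu^5$. Let $q$ be supported in $(-1,1)$ and put $z=q_\mu\psi$. In the inner product of $\|\cdot\|$, the real part of $\partial_t^2$ acts as $1-\tau^2$. Therefore

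$$\operatorname{Re}\langle Pz,z\rangle\ge(L-C)\|z/r\|^2-\mu^2\|z\|^2.$$

The part of $\psi$ with $|x|>\mu$ lies at $t<7-\mu$. It is negligible because of the weight $e^{2t}$, since eqs. (4) and (5) give $\int|\psi|^2dx\lesssim\lambda^C(8-t)^2$. The same part of $z$ is then negligible too.

On $|x|\le\mu$ we have $\mu^2\lesssim\mu^4/r^2$, and $\mu^4\ll L$. Thus $\|z/r\|\lesssim\Lambda^{-1}\|rPz\|$ up to a negligible error. Eqs. (10) and (11) now give

$$\|r^{-1}q_\mu\psi\|\lesssim\mu^{-1/2}\sum_{j=1}^{n-1}\|r^{-1}q^{(j)}_\mu\psi\|+O(\lambda^C\mu^{-n}).$$

The same induction shows that $r^{-1}q_\mu\psi$, and hence $q_\mu\psi$, is negligible for all $q$ supported in $(-1,1)$.

Now choose $q=1$ on $s\le1/2$ and $q=0$ on $s\ge3/4$. All its derivatives are supported in $(-1,1)$, and $q_\mu F$ is negligible. By eq. (10), $Pq_\mu\psi$ is negligible, and by eq. (6) so is $q_\mu\psi$. This proves (ii).

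*Step 4: smoothness.* In (i), we have shown that all time derivatives of $e^t\psi^0$ are square integrable. Replacing $f$ by $\Delta_{S^2}^jf$ gives the same for angular derivatives. For $t<0$, the wave equation then supplies the $x$ derivatives. Finally, eq. (6) makes $f\mapsto\psi^0$ continuous for the norm $\|\cdot\|$, and the closed graph theorem gives continuity in $C^\infty$. ∎

### E. Backward evolution

We return to $M$. Let $\mathcal S_\pm$ be the spaces of smooth real solutions on $M_\pm$ with compactly supported Cauchy data, equipped with their usual symplectic forms. Let $G_\pm$ be the advanced minus retarded Green operators of $-\Box$ on $M_\pm$. They map test functions onto $\mathcal S_\pm$. A solution has *bounded energy at $p$* if

$$\sup_{-1<t<0}\int_{|x|<1}\big[r^2(\varphi_t^2+\varphi_x^2)+|\nabla_{S^2}\varphi|^2\big]\,dx\,d\Omega<\infty.$$

**Proposition 2.** *For each $\varphi\in\mathcal S_+$ there is exactly one $S\varphi\in\mathcal S_-$ that equals $\varphi$ on $O$, vanishes in $B$, and has bounded energy at $p$. The map $S$ is linear and symplectic.*

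*Proof. Existence.* The region $0<t<10$, $x<10$ is flat, so $\varphi$ has smooth Cauchy data at $t=0$, including at the origin. With a fixed partition of unity, split these data into a part supported in $x>1/2$ and a part supported in $x<1$. Write $\varphi=\varphi_1+\varphi_2$ accordingly.

The first part is $\varphi_1=G_+f_1$ with $f_1\in C_c^\infty(O)$. For any such $f_1$, the solution $G_-f_1$ agrees with $G_+f_1$ on $O$, and vanishes both in $B$ and near $p$. We set $S\varphi_1=G_-f_1$.

By Huygens' principle, $\varphi_2$ is supported in $|x-t|\le1$ when $2\le t\le3$. Let $\Theta(t)$ fall smoothly from one to zero on that interval. Then $f_2=-\Box(\Theta\varphi_2)$ is supported in $K$, and $G_+f_2=\varphi_2$.

Apply Lemmas 2 and 3 to $f_2$. Uniqueness for the Cauchy problem shows that, for $-2<t<2$, the function $\psi^0/r$ equals $\varphi_2$ on $x>|t|$ and vanishes on $x<-|t|$. For $-2<t<0$ it is smooth and supported in $t\le x\le9$, where eq. (2) is the true metric. It therefore extends to an element $S\varphi_2\in\mathcal S_-$ that agrees with $\varphi_2$ on $O$ and vanishes in $B$. Its energy at $p$ is bounded by Lemma 2, eq. (4) and the bound $|r_t|\lesssim1$.

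*Uniqueness.* By eq. (4), the contribution of $|x|\le\eta$ to $\sigma_t(y,z)$ is at most

$$C\big(\eta^2+b(t)\big)^{1/2}E[y]^{1/2}E[z]^{1/2}. \tag{12}$$

Let $y$ be a mode of $r$ times the difference of two candidates. It has bounded energy and is supported in $|x|\le-t$. Let $z$ be any solution of the mode equation with smooth compactly supported data. Its energy is bounded as $t\to0^-$ by eq. (5), since $b_\epsilon=b$ up to any given negative time once $\epsilon$ is small. By eq. (12), the conserved quantity $\sigma_t(y,z)$ tends to zero. Hence $y=0$.

*Symplectic form.* Evaluate the symplectic product of $S\varphi$ and $S\varphi'$ as $t\to0^-$. The integral over $x>\eta$ converges to the corresponding integral for $\varphi$ and $\varphi'$ at $t=0$. The region $x<-\eta$ eventually lies in $B$. The rest is $O(\eta)$ by eq. (12), summed over modes. Letting $\eta\to0$ completes the proof. ∎

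## III. Semiclassical aspects of the endpoint

The map $S$ expresses every late observable in terms of early ones. We use it to define the quantum field on $M$, and then show that the endpoint adds no singularity to the state.

### A. The quantum field

A *causal quantization* on $M$ is a linear assignment $f\mapsto\hat\phi(f)$ of elements of a unital $*$-algebra to test functions, with these properties:

1. $\hat\phi(f)^*=\hat\phi(\bar f)$ and $\hat\phi(\Box f)=0$.
2. $[\hat\phi(f),\hat\phi(f')]=i\int f\,G_\pm f'$ when both supports lie in $M_\pm$.
3. Fields with causally disconnected supports commute.

The first two conditions follow Kay [17] and Janssen [13]. Restricted to $M_\pm$, they define the standard algebras $\mathcal A_\pm$, with generators $\hat\phi_\pm(f)$.

Since $S$ is symplectic, it induces a $*$-homomorphism $\alpha:\mathcal A_+\to\mathcal A_-$. Explicitly, $\alpha(\hat\phi_+(f))=\hat\phi_-(f')$ whenever $G_-f'=SG_+f$. For $f=f_-+f_+$ with $f_\pm$ supported in $M_\pm$, define

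$$\hat\phi(f)=\hat\phi_-(f_-)+\alpha(\hat\phi_+(f_+)). \tag{13}$$

This does not depend on the splitting, because $SG_+=G_-$ on $C_c^\infty(O)$. The whole field lies in $\mathcal A_-$, so the naked singularity introduces no new degrees of freedom. An initial state $\omega$ determines the final state $\omega\circ\alpha$.

### B. Hadamard states

A state whose two-point function is a distribution defines a Hilbert-space-valued distribution $\Phi(f)=\hat\phi(f)\Omega$, where $\Omega$ is its GNS vector. We use two standard facts on globally hyperbolic regions [18]:

- The state is Hadamard if and only if the wavefront set $\mathrm{WF}(\Phi)$ contains only null covectors $k$ with $k_t>0$. In that case $\Phi(\chi e^{ik\cdot y})$ decays rapidly in the half-space $k_t\ge0$, for any test function $\chi$ in a chart $y=(t,\dots)$.
- Since $\Box\Phi=0$, the set $\mathrm{WF}(\Phi)$ consists of null covectors and is invariant under the null geodesic flow.

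A state on $M$ is called Hadamard if it is Hadamard on both $M_-$ and $M_+$.

**Theorem 1.** *Suppose the endpoint is a smooth pinch. Then eq. (13) is a causal quantization, and every Hadamard state on $M_-$ is Hadamard on $M$. In particular, its renormalized energy-momentum tensor is smooth everywhere, including on the Cauchy horizon.*

*Proof. Causality.* Properties 1 and 2 hold by construction. For property 3, a partition of unity leaves one case to check: $f$ is supported in $M_+$, its support contains a point $q$ with $t\ge x$, and $f'$ is supported in $M_-$. The commutator is then proportional to $\int f'\,SG_+f$.

Every event with $|x|<-t$ lies in the past of $q$. To see this, travel radially to the throat, arriving at a time $t_1<0$ close to zero. Move around the throat to the angular position of $q$, which is possible because $\pi\sqrt{b(t_1)}\ll|t_1|$. Then travel radially to $q$.

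Hence $f'$ vanishes on $|x|\le-t$. The rest of $M_-$ lies in $B\cup O$. In $B$ we have $SG_+f=0$. In $O$ we have $SG_+f=G_+f$, which vanishes on the support of $f'$. The commutator is therefore zero.

*Reduction to $K$.* The functions $f_1,f_2$ in Proposition 2 can be chosen to depend continuously on the solution. With Lemma 3(i), this shows that $\Phi$ is a distribution on $M_+$.

Follow a null geodesic of $M_+$ to the past. Either it enters $O$, where the Hadamard condition holds, or it approaches $p$ through the flat region. In the second case it generates the Cauchy horizon and crosses the interior of $K$. It thus suffices to exclude null covectors with $k_t<0$ from $\mathrm{WF}(\Phi)$ over the interior of $K$.

In Cartesian coordinates there, put

$$f_\lambda=\chi\,e^{i\lambda(t+\boldsymbol\xi\cdot\mathbf x)},\qquad\operatorname{supp}\chi\subset K,\quad|\boldsymbol\xi|\le2.$$

We must show that $\Phi(f_\lambda)$ decays faster than any power of $\lambda$, uniformly in $\boldsymbol\xi$. These test functions satisfy the hypotheses of Lemma 3(ii) uniformly.

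*Decay.* Let $\Theta_1(t)$ fall from one to zero on $[-3/2,-1]$. By the construction of $S$,

$$\Phi(f_\lambda)=\Phi\big(-[\Box,\Theta_1](\psi^0_\lambda/r)\big)=\Psi(z_\lambda),\qquad z_\lambda=\chi_1e^t\psi^0_\lambda.$$

Here $\Psi$ is obtained from $\Phi$ by a fixed differential operator whose coefficients have compact support in $\{-2<t<0,\ -2<x<10\}$. The test function $\chi_1$ is supported in the same set and equals one near $\operatorname{supp}\Psi$. Since the state is Hadamard on $M_-$, we have $\mathrm{WF}(\Psi)\subset\{k_t>0\}$.

Use a partition of unity on the sphere, which does not affect temporal frequencies, and write $\Psi(z_\lambda)$ as a Fourier integral. Split the integral at $k_t=\lambda^\nu/4$. By Lemma 3(i), each Sobolev norm of $z_\lambda$ is bounded by a power of $\lambda$.

On $k_t\ge\lambda^\nu/4$, the vector $\Psi(e^{ik\cdot y})$ decays rapidly in $|k|$. This part of the integral therefore decays rapidly in $\lambda$.

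On $k_t<\lambda^\nu/4$, the projection of $z_\lambda$ decays rapidly in $L^2$. This follows from Lemma 3(ii), because multiplication by $\chi_1$ spreads frequencies only by a Schwartz kernel. Interpolation with the polynomial bounds gives rapid decay in every Sobolev norm. Since $\Psi$ has finite order, this part also decays rapidly. ∎

## IV. Time evolution through the endpoint

We now show that the evolution just constructed is irreversible. We then show that its regularity depends on the geometry of the endpoint.

### A. Information loss

In discussing purity we use the Weyl operators $e^{i\hat\phi(f)}$, on which $S$ induces $\alpha$ in the same way.

**Theorem 2.** *Suppose the endpoint is a smooth pinch.*

*(i) Every pure Hadamard initial state belongs to an infinite-dimensional family of distinct pure Hadamard states with exactly the same final state.*

*(ii) Suppose also that the metric is independent of $t$ before some time $t_0<0$, and let $\omega$ be the pure quasifree ground state of that static era. Then the final state $\omega\circ\alpha$ is Hadamard and mixed.*

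*Proof.* (i) Let $f$ be real and supported in the interior of $B$. Conjugation by $e^{i\hat\phi(f)}$ shifts the field by the smooth solution $\pm G_-f$, so it preserves purity and the Hadamard property. Different solutions $G_-f$ give different one-point functions, and these solutions form an infinite-dimensional space. By Theorem 1, $e^{i\hat\phi(f)}$ commutes with all observables in $M_+$. The final state is therefore unchanged.

(ii) Such ground states are Hadamard [19], so the final state is Hadamard by Theorem 1. They also have the Reeh–Schlieder property: the observables in any nonempty open set of the static spacetime generate a dense subspace from $\Omega$ [20].

The region $O\subset M_+$ contains an open set with $t<t_0$. Thus $\Omega$ is cyclic for the final algebra, and the GNS representation of $\omega\circ\alpha$ acts on the entire initial Hilbert space. The Weyl operators in $B$ commute with this representation. They are not all multiples of the identity, since they do not all commute with one another. The representation is reducible, so $\omega\circ\alpha$ is mixed. ∎

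The use of commuting interior observables is familiar from [4, 5]. Here the final state is constructed, and no correlation across the horizon is postulated.

### B. Endpoints that force a thunderbolt

For a transparent endpoint, the spherical mode behaves like a field on the trousers [7, 8]. The following proof uses the monogamy of entanglement, in the spirit of [21]. It allows the singularity to emit arbitrary new degrees of freedom.

**Theorem 3.** *If the endpoint is transparent, no causal quantization on $M$ has a Hadamard state.*

*Proof.* Suppose $\omega$ is such a state. Let $\hat\psi$ be $r$ times the spherical average of $\hat\phi$. Wherever $\partial_u\partial_vr=0$, the field equation reads $\partial_u\partial_v\hat\psi=0$. Choose a real $\rho\in C_c^\infty((0,a))$ with unit integral. For $f$ supported sufficiently near $u=0$, define

$$j_\pm(f)=\iint f(u)\,\rho(\pm v)\,\partial_u\hat\psi\;du\,dv.$$

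The current $j_-$ straddles the event horizon, and $j_+$ straddles the Cauchy horizon.

If $f$ is supported in $u<0$, the field equation gives $j_+(f)=j_-(f)$. For test functions supported in $u>0$, the current $j_-$ is localized in $B$ and $j_+$ in $M_+$, so they commute with each other.

Each current separately has the commutator of the free chiral current $j$ of two-dimensional Minkowski spacetime. The difference between its two-point function and the vacuum one is therefore symmetric. By the Hadamard condition, the wavefront set of this difference lies in a cone where the two frequencies have fixed opposite signs. Symmetry places it in the reversed cone as well, so the difference is smooth.

Put $f_s(u)=f(u/s)$. The vacuum two-point function is invariant under this scaling, while a smooth kernel contributes $O(s^2)$. Thus

$$\lim_{s\to0}\|j_\pm(f_s)\Omega\|=\|j(f)\Omega_{\rm vac}\|, \tag{14}$$

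where the norms are now Hilbert space norms.

Choose real $f,f'$ supported in $u>0$ with $[j(f),j(f')]=ic_0\ne0$. By the Reeh–Schlieder property of the chiral vacuum, for any $\eta>0$ there is a complex test function $f''$ supported in $u<0$ with $\|j(f-f'')\Omega_{\rm vac}\|<\eta$. The Hermitian operator

$$T_s=j_+(f_s)-j_-(f_s)=j_+(f_s-f''_s)-j_-(f_s-f''_s)$$

then obeys $\limsup_{s\to0}\|T_s\Omega\|\le2\eta$ by eq. (14). On the other hand, $[T_s,j_-(f'_s)]=-ic_0$ for all small $s$. The Cauchy–Schwarz inequality gives

$$|c_0|\le4\eta\,\|j(f')\Omega_{\rm vac}\|.$$

Since $\eta$ is arbitrary, this is a contradiction. ∎

If the state is Hadamard on $M_-$ and its two-point function is a distribution on $M$, propagation of singularities places the failure along an entire generator of the Cauchy horizon. It therefore reaches arbitrarily distant observers.

Heuristically, the two endpoints differ as follows. A transparent endpoint delivers the modes just outside the event horizon to the Cauchy horizon. There they would need a second set of entangled partners, besides those in the black hole. At a smooth pinch, the corresponding modes have wavelength of order $|t|$ and meet a throat that is narrower than any power of $|t|$. They are reflected into the black hole, where their partners already are.

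## V. Conclusions

We have constructed four-dimensional evaporation spacetimes on which the quantum field is causal, evolves deterministically to the future, and keeps every Hadamard state Hadamard. Information is lost, and an initial vacuum becomes mixed. For these spacetimes, this solves the existence problem left open in [13] and proves the pure-to-mixed evolution argued for in [3], together with the regularity that its consistency requires.

These spacetimes are causally discontinuous. The past of a point on the event horizon lies in the past of every point on the Cauchy horizon, yet their futures are disjoint. Causal discontinuity alone therefore does not force singular propagation. Likewise, since Theorem 1 covers all Hadamard states, the conjecture of [11] can hold only through a genericity assumption on the geometry. Theorem 3 gives the opposite limitation: regularity cannot be inferred from the conformal diagram either.

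The results concern a free, massless, minimally coupled scalar on a prescribed spherically symmetric metric. We have not shown that a smooth pinch solves the semiclassical Einstein equation or that it is generic, so there is no conflict with the models of [9]. By Proposition 1, the difference between the two endpoints can be confined to the Planck regime, where that equation is not expected to apply. Which endpoint, if either, quantum gravity selects remains open.
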